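\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}

\title{The Exact Competitive Ratio of Truthful Envy-Free Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ bidders with unknown values for a good in unlimited supply, we consider the problem of maximizing revenue with an auction that is both truthful and envy-free. Goldberg and Hartline showed in 2003 that the best competitive ratio lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. We prove that it is exactly $1+H_{n-1}$ for every $n\ge2$, where $H_k$ is the $k$th harmonic number. The lower bound holds even if truthfulness and envy-freeness are required only in expectation. It follows from a structural theorem: every such auction is matched, against a whole class of benchmarks at once, by a Vickrey auction whose supply is drawn at random before the bids are seen. We also determine the optimal ratio, up to an additive constant, when either property may fail with probability $\epsilon$.
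\end{abstract}

\section{Introduction}
Suppose that a publisher wants to sell access to a broadcast. Additional viewers cost nothing to serve, but the publisher does not know what they are willing to pay, so it collects sealed bids. It makes the bidders two promises. The first is that nobody can gain by misreporting a value, so the auction is \emph{truthful}. The second is that there will be a single price, and that everyone who bids above it will be served, so the auction is \emph{envy-free}. How much revenue do these promises cost?

The standard point of comparison is $\F^{(2)}$, the revenue of the best single price that sells at least two copies. An auction has \emph{competitive ratio} $\rho$ if its expected revenue is at least $\F^{(2)}/\rho$ on every input. Either promise is cheap by itself. The benchmark is the revenue of an envy-free outcome, and truthful auctions can achieve a ratio of about $2.42$ \cite{CGL}. Goldberg and Hartline \cite{GH03} discovered that the two promises together rule out any constant ratio. Their lower bound is $\Omega(\log n/\log\log n)$ for $n$ bidders, and their upper bound is $O(\log n)$. To our knowledge this gap has remained open.

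In this paper we close it. The optimal ratio is
\[
1+H_{n-1}\;=\;2+\frac12+\frac13+\dots+\frac1{n-1}.
\]
An optimal auction picks a number $k$ at random, without looking at the bids, and sells to the $k$ highest bidders at the next highest bid.

\medskip
\noindent\textbf{Guarantees in Expectation.}
The optimal auction keeps both promises for every outcome of its coins. One might hope to earn more from risk-neutral bidders, for whom the promises need only hold on average. This permits new auctions, in which high bidders influence the prices that low bidders face. Our lower bound covers all of them, with the same constant. It assumes neither symmetry nor continuity.

\medskip
\noindent\textbf{Allowing Rare Failures.}
Goldberg and Hartline also showed that a constant ratio is possible in large markets if one of the promises may be broken with small probability. We determine the entire tradeoff. If the benchmark must sell at least $m$ copies, then a constant ratio for all $n$ is possible if and only if the failure probability is allowed to be $\Omega(1/m)$.

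\section{Preliminaries, Background, and Contributions}
\subsection{Notation and Assumptions}

\noindent\textbf{Bids and Auctions.}
There are $n\ge2$ bidders. A \emph{profile} is a vector $v\in[0,\infty)^n$. We write $v_{(k)}$ for its $k$th largest entry, with $v_{(n+1)}:=0$, and $(z,v_{-i})$ for the profile in which $v_i$ is replaced by $z$. Inequalities between profiles are coordinatewise. We let $H_k:=\sum_{j=1}^k1/j$, with $H_0:=0$.

On profile $v$, an auction serves bidder $i$ with probability $x_i(v)$ and charges her $p_i(v)$ in expectation. As usual, participation is voluntary and the seller pays no subsidies:
\begin{equation}\label{eq:ir}
0\le p_i(v)\le v_ix_i(v).
\end{equation}
The bidder's utility is $u_i(v):=v_ix_i(v)-p_i(v)$, and the revenue is $\Rev(v):=\sum_ip_i(v)$. The auction is \emph{$\rho$-competitive against} a function $B$ if $\Rev(v)\ge B(v)/\rho$ for all $v$. The main examples of such functions are
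\[
\F^{(m)}(v):=\max_{m\le k\le n}k\,v_{(k)},\qquad 2\le m\le n.
\]

\medskip
\noindent\textbf{Truthfulness and Envy-Freeness.}
An auction is \emph{truthful in expectation} if no bidder gains by changing her bid. It is \emph{envy-free in expectation} if no bidder prefers the allocation probability and expected payment of another. In terms of utilities, the two conditions say that for all $v$, $i$, $j$ and $z\ge0$,
\begin{align}
u_i(z,v_{-i})&\ge u_i(v)+(z-v_i)\,x_i(v),\tag{T}\label{eq:T}\\
u_j(v)&\ge u_i(v)+(v_j-v_i)\,x_i(v).\tag{E}\label{eq:E}
\end{align}
For brevity, we call an auction \emph{fair} if it satisfies both. By \eqref{eq:T}, $u_i$ is nondecreasing in $v_i$. Adding \eqref{eq:T} to its version with $z$ and $v_i$ exchanged shows that $x_i$ is nondecreasing in $v_i$ as well. By \eqref{eq:E}, $v_j\ge v_i$ implies $u_j(v)\ge u_i(v)$.

An auction is \emph{deterministic} if every $x_i(v)$ is $0$ or $1$. A deterministic outcome with at least one winner is envy-free exactly when all winners pay the same price and every bid above that price wins. A distribution over deterministic fair auctions is called \emph{universally fair}. This is the class studied in \cite{GH03}. Since \eqref{eq:T} and \eqref{eq:E} are linear, every universally fair auction is fair.

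\subsection{Prior Art: Auctions for Digital Goods}
We summarize here the results that ours should be compared with. Section~\ref{sec:prior} gives more context.

\medskip
\noindent\textbf{Truthful Auctions.}
Without envy-freeness, Chen, Gravin and Lu \cite{CGL} determined the optimal ratio against $\F^{(2)}$ for every $n$, matching a lower bound of \cite{GHKS}. It is $2$ for two bidders and $13/6$ for three, and it increases to about $2.42$.

\medskip
\noindent\textbf{Truthful and Envy-Free Auctions.}
For $1\le k<n$, the \emph{$k$-Vickrey auction} sells to the $k$ highest bidders at price $v_{(k+1)}$, breaking ties in a fixed order \cite{Vickrey}. It is deterministic and fair. Taking $k$ to be a random power of two gives ratio $O(\log n)$, and every universally fair auction has ratio $\Omega(\log n/\log\log n)$ \cite{GH03}.

\medskip
\noindent\textbf{Consensus Auctions.}
A statistic of the bids can be rounded to a randomly shifted grid, so that usually no single bidder can affect it \cite{consensus}. This technique gives the auctions of \cite{GH03} that are constant-competitive in large markets and that violate one of the two properties with vanishing probability.

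\subsection{Overview of the Lower Bound}
In a deterministic fair auction, a winner who raises her bid does not change her own price. Since there is only one price, she does not change anyone else's either. An auction that sells at a low price is therefore committed to that price, however far the winners' bids are raised. Section~\ref{sec:fail-lower} turns this fact into a short proof of the bound $1+H_{n-1}$ for universally fair auctions.

\medskip
\noindent\textbf{The obstacle in expectation.}
Fair auctions make no such commitment. Consider the auction whose price is uniform on $\{1,2\}$ if all bids are below $3$, and is $3/2$ otherwise, and which serves every bid at or above the price. A bidder who triggers the switch receives the good at expected price $3/2$, just as if she had bid $2$. It follows that the auction is fair. Yet when the profile moves from $(2.5,\,1.2)$ to $(3,\,1.2)$, the utility of the second bidder falls from $0.1$ to $0$.

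\medskip
\noindent\textbf{Utility shares.}
We therefore track utilities in place of prices. Let $\sigma_k$ be the largest fraction of her value that the lowest of $k$ bidders ever keeps as utility. In a lottery over Vickrey auctions, $\sigma_k$ is the probability that at least $k$ copies are sold. We show that the numbers $\sigma_k$ limit the worst-case revenue of any fair auction in the same way.

\medskip
\noindent\textbf{The analysis.}
To expose this limit we must raise a group of bids a long way, while preserving the utility share of the lowest bidder in the group. Her own moves are harmless, but the others have to move out of her way, and the example shows that this can hurt her. The harm is governed by the change in the mover's allocation probability. That probability is monotone and bounded, so it is almost constant at some scale. By moving each bidder at such a scale, we make the total harm arbitrarily small.

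\subsection{Formal Definition of Benchmarks and Vickrey Lotteries}
\begin{definition}\label{def:benchmark}
A \emph{benchmark} is a function, not identically zero, of the form
$B(v)=\max_{\alpha\in\mathcal A}\sum_{k=2}^n\alpha_kv_{(k)}$,
where $\mathcal A$ is a finite set of nonnegative vectors. Let $b_K$ be the value of $B$ on a profile with $K$ ones and $n-K$ zeros, so that $0=b_1\le b_2\le\dots\le b_n$. Define
\[
\rho_B:=\sum_{k=1}^{n-1}\frac{b_{k+1}-b_k}{k}.
\]
\end{definition}

Every benchmark satisfies, for $2\le K\le n$,
\begin{equation}\label{eq:sandwich}
b_K\,v_{(K)}\;\le\;B(v)\;\le\;\sum_{k=2}^nb_k\,\bigl(v_{(k)}-v_{(k+1)}\bigr).
\end{equation}
The first inequality holds because $B$ is monotone and homogeneous. The second follows by summing $\sum_k\alpha_kv_{(k)}$ by parts and using $\alpha_2+\dots+\alpha_k\le b_k$.

\begin{definition}
Let $q_1,\dots,q_{n-1}$ be nonnegative with sum at most $1$. The \emph{Vickrey lottery} with weights $q$ runs the $k$-Vickrey auction with probability $q_k$, and sells nothing with the remaining probability.
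\end{definition}
Every Vickrey lottery is universally fair.

\subsection{Summary of Contributions}
We prove three results. (1) For every fair auction there is one Vickrey lottery whose competitive ratio is at least as good against every benchmark (Theorem~\ref{thm:dominate}). (2) The optimal ratio against $B$ is exactly $\rho_B$, both for fair and for universally fair auctions (Theorem~\ref{thm:exact}). For $\F^{(2)}$ this is $1+H_{n-1}$. (3) When truthfulness or envy-freeness may fail with probability $\epsilon$, we give the optimal ratio against $\F^{(m)}$ up to an absolute additive constant, for all $n$, $m$ and $\epsilon$ (Theorem~\ref{thm:fail}). All proofs are self-contained.

\section{Analysis of Fair Auctions}\label{sec:analysis}
\noindent\textbf{Section Outline.}
Section~\ref{sec:upper} constructs the optimal lottery. Section~\ref{sec:separate} shows how to move bids away from a given bidder at almost no cost to her, and Section~\ref{sec:lift} uses this to raise a whole group. Section~\ref{sec:shares} defines the utility shares and bounds the revenue in terms of them. Section~\ref{sec:main} deduces the main theorems, and Section~\ref{sec:examples} evaluates them on the standard benchmarks.

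\subsection{A Vickrey Lottery Achieves Ratio $\rho_B$}\label{sec:upper}
For weights $q$, let $G_K(q):=\sum_{k=1}^{K-1}k\,q_k$. The revenue of the Vickrey lottery is
\[
\sum_{k=1}^{n-1}k\,q_k\,v_{(k+1)}=\sum_{K=2}^nG_K(q)\,\bigl(v_{(K)}-v_{(K+1)}\bigr).
\]
Comparing this with \eqref{eq:sandwich} gives the following.

\begin{observation}\label{obs:upper}
If $G_K(q)\ge b_K/\rho$ for $2\le K\le n$, then the Vickrey lottery with weights $q$ is $\rho$-competitive against $B$. In particular, the weights
$q_k=(b_{k+1}-b_k)/(k\rho_B)$ sum to $1$ and give a $\rho_B$-competitive lottery.
\end{observation}

\subsection{Bids Can Be Separated at Negligible Cost}\label{sec:separate}
From here through Section~\ref{sec:shares}, fix a fair auction. We first move a single bid.

\begin{lemma}\label{lem:one}
Let $0<\delta<1$ and $D>0$, and put $c_1(\delta):=\delta^{\lceil1/\delta\rceil}$. Let $v$ be a profile, and let $i\ne j$ be bidders with $v_i\ge v_j=t$. Then there is a $d\in[c_1(\delta)D,\,D]$ such that the profile $w:=(\max\{v_i,t+d\},\,v_{-i})$ satisfies
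\[
u_j(w)\ge u_j(v)-2\delta d.
\]
\end{lemma}
\begin{proof}
Let $R:=\lceil1/\delta\rceil$. If $v_i\ge t+\delta^RD$, take $d:=\delta^RD$, so that $w=v$.

Otherwise, fix all bids but that of $i$, and let $\xi(z):=x_i(t+z,v_{-i})$. The $R$ differences $\xi(\delta^hD)-\xi(\delta^{h+1}D)$, for $0\le h<R$, have sum at most $1$. Hence some $d=\delta^hD$ with $0\le h<R$ satisfies
\[
\xi(d)-\xi(\delta d)\le\delta.
\]
Note that $v_i<t+\delta d$ and $w_i=t+d$. By \eqref{eq:T},
\[
u_i(w)\ge u_i(t+\delta d,v_{-i})+(1-\delta)d\,\xi(\delta d)\ge u_j(v)+(1-\delta)d\,\xi(\delta d),
\]
where the last step uses $u_i(t+\delta d,v_{-i})\ge u_i(v)\ge u_j(v)$. Applying \eqref{eq:E} at $w$ now gives
\[
u_j(w)\ge u_i(w)-d\,\xi(d)\ge u_j(v)-d\bigl(\xi(d)-\xi(\delta d)\bigr)-\delta d\,\xi(\delta d)\ge u_j(v)-2\delta d.\qedhere
\]
\end{proof}

When several bids are moved, we need the total loss to be small compared with the \emph{smallest} of the gaps created. This can be arranged because $c_1(\delta)$ does not depend on the profile.

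\begin{lemma}[Separation]\label{lem:separate}
For every integer $r\ge1$ and $0<\delta<1$ there is a constant $c(r,\delta)>0$ with the following property. Let $v$ be a profile, let $j,i_1,\dots,i_r$ be distinct bidders with $v_{i_h}\ge v_j=t$ for all $h$, and let $D>0$. Then there are positive numbers $d_1,\dots,d_r$ with
\[
d_1\le D,\qquad d_{h+1}\le\delta d_h\quad(1\le h<r),\qquad d_r\ge c(r,\delta)\,D,
\]
such that replacing each $v_{i_h}$ by $\max\{v_{i_h},t+d_h\}$ gives a profile $w$ with
\[
u_j(w)\ge u_j(v)-\delta d_r.
\]
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=1$, apply Lemma~\ref{lem:one} with $\delta/2$ in place of $\delta$.

For $r>1$, let $c':=c(r-1,\delta/2)$ and $\delta':=\delta^2c'/4$. First apply Lemma~\ref{lem:one} to $i_1$, with parameters $\delta'$ and $D$. This gives $d_1\in[c_1(\delta')D,\,D]$, and bidder $j$ loses at most $2\delta'd_1=(\delta/2)\,c'\delta d_1$.

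Next apply the induction hypothesis to $i_2,\dots,i_r$ in the resulting profile, with parameters $\delta/2$ and $\delta d_1$. This gives $d_2,\dots,d_r$ with $d_2\le\delta d_1$ and $d_r\ge c'\delta d_1$, and bidder $j$ loses at most a further $(\delta/2)d_r$. Her total loss is at most $\delta d_r$. The lemma follows with $c(r,\delta):=c'\delta\,c_1(\delta')$.
\end{proof}

\subsection{A Group of Bids Can Be Raised Arbitrarily Far}\label{sec:lift}
The next lemma follows the point (bid, utility) of the lowest bidder in a group. It shows that the slope of this point, as seen from a fixed origin $(a,\beta)$, can almost be preserved while the group rises. We will use it with two different origins.

\begin{lemma}[Lifting]\label{lem:lift}
Let $S$ be a set of bidders, let $j\in S$, and let $a,\beta\ge0$. Let $v$ be a profile with $v_j=\min_{i\in S}v_i>a$. Let $V$ be the set of profiles $w\ge v$ that agree with $v$ outside $S$. Suppose that
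\begin{equation}\label{eq:slope}
y(w):=\frac{u_j(w)-\beta}{w_j-a}\;\le\;x_j(w)\qquad\text{for all }w\in V.
\end{equation}
Then for all $\eta>0$ and $T>0$ there is a profile $w\in V$ such that
\[
w_j\ge T,\qquad w_j\le w_i\le w_j+1\quad\text{for all }i\in S,\qquad y(w)\ge y(v)-\eta.
\]
\end{lemma}
\begin{proof}
Raising the bid of $j$ never decreases $y$. Indeed, for $w\in V$ and $d\ge0$, \eqref{eq:T} and \eqref{eq:slope} give
\[
u_j(w_j+d,w_{-j})-\beta\ge(w_j-a)\,y(w)+d\,x_j(w)\ge(w_j+d-a)\,y(w).
\]
This proves the lemma if $S=\{j\}$. So let $r:=|S|-1\ge1$. We may assume $T>\max_{i\in S}v_i$. Choose $\delta\in(0,1)$ with $\delta(T+1)\le\eta(v_j-a)$.

Starting from $v$, repeat the following round while the bid of $j$ is below $T$. Apply Lemma~\ref{lem:separate} to $j$ and the other members of $S$, with $D=1$. Then raise the bid of $j$ by the number $d_r$ that the lemma provides. After the round, $j$ is still a lowest bidder in $S$, so the next round is well defined.

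Each round raises the bid of $j$ by at least $c(r,\delta)$ and at most $1$. Hence the process stops, and the values of $d_r$ from all rounds sum to at most $T+1$. In each round, the first step decreases $y$ by at most $\delta d_r/(v_j-a)$, and the second step does not decrease it. The total decrease is therefore at most $\eta$.

Finally, every other bid in $S$ either has its original value, which is below $T$, or was set to at most $1$ more than an earlier bid of $j$. In both cases it ends at most $1$ above the final bid of $j$.
\end{proof}

\subsection{Utility Shares Bound the Revenue}\label{sec:shares}
\begin{definition}[Utility Shares]
For $1\le k\le n$, let $\sigma_k$ be the supremum of $u_j(v)/v_j$ over all profiles $v$ and bidders $j$ such that $v_j>0$ and at least $k$ bidders, counting $j$, bid at least $v_j$.
\end{definition}
By \eqref{eq:ir}, we have $1\ge\sigma_1\ge\sigma_2\ge\dots\ge\sigma_n\ge0$.

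The following lemma is the main step of the lower bound. It constructs $K$ nearly equal bids such that each of these bidders keeps a share of about $\sigma_K$ or more, while the $k$th of them is served with probability at most about $\sigma_k$.

\begin{lemma}\label{lem:key}
For every $2\le K\le n$ and $0<\delta<1$, there is a profile $w$ with $w_{(K)}>0$ and
\[
\Rev(w)\le w_{(K)}\Bigl(\,\sum_{k=1}^{K}(\sigma_k-\sigma_K)+6n\delta\Bigr).
\]
\end{lemma}
\begin{proof}
Let $c:=c(K-1,\delta)$ be the constant of Lemma~\ref{lem:separate}.

\medskip
\noindent\textbf{Step 1: Gathering $K$ bids.}
In the definition of $\sigma_K$, choose a profile and a bidder whose share is at least $\sigma_K-c\delta^2/2$. Rename the bidders so that she is bidder $K$, and so that bidders $1,\dots,K-1$ bid at least as much as she does.

Apply Lemma~\ref{lem:lift} with $S=\{1,\dots,K\}$, $j=K$, $a=\beta=0$ and $\eta=c\delta^2/2$. Hypothesis \eqref{eq:slope} holds because payments are nonnegative. The bids outside $S$ do not move. So if $T$ is large enough, we obtain a profile $v$ such that, with $t:=v_K$,
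\[
t\le v_k\le t+c\delta t\quad(k\le K),\qquad v_i\le\delta t\quad(i>K),\qquad u_K(v)\ge(\sigma_K-c\delta^2)\,t.
\]

\noindent\textbf{Step 2: Spreading them out.}
Apply Lemma~\ref{lem:separate} to $v$ with $j=K$, $i_k=k$ for $k<K$, and $D=\delta t$. Let $w$ be the resulting profile, and put $d:=d_{K-1}$. Since $d\ge c\delta t$, we have $w_k=t+d_k$ for all $k<K$. Also $w_{(K)}=w_K=t$, and
\[
u_K(w)\ge\sigma_Kt-c\delta^2t-\delta d\ge\sigma_Kt-2\delta d.
\]
By \eqref{eq:E}, higher bidders have at least this utility:
\begin{equation}\label{eq:utility}
u_k(w)\ge\sigma_Kt-2\delta d\qquad(1\le k\le K).
\end{equation}

\noindent\textbf{Step 3: Bounding the allocations.}
We claim that
\begin{equation}\label{eq:alloc}
x_k(w)\le\sigma_k+3\delta\qquad(1\le k\le K).
\end{equation}

Case $k=K$. Raise the bid of $K$ to $t+d$. Bidders $1,\dots,K-1$ still bid at least as much as she does. The definition of $\sigma_K$, together with \eqref{eq:T} and \eqref{eq:utility}, gives
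\[
\sigma_K\,(t+d)\ge u_K(t+d,w_{-K})\ge\sigma_Kt-2\delta d+d\,x_K(w).
\]
Hence $x_K(w)\le\sigma_K+2\delta$.

Case $k<K$. Let $w':=(t+d_k/\delta,\,w_{-k})$. Bidder $k$ is a lowest bidder of $S:=\{1,\dots,k\}$ in $w'$, because $d_k/\delta\le d_{k-1}$ when $k\ge2$. We apply Lemma~\ref{lem:lift} to $w'$ with this $S$, with $j=k$, and with the origin $(a,\beta)=(t,\sigma_Kt)$.

To check \eqref{eq:slope}, let $w''\ge w'$ agree with $w'$ outside $S$. In $w''$, bidder $K$ bids $t$, and bidders $1,\dots,K-1$ bid more. So the definition of $\sigma_K$ and \eqref{eq:E} give
\[
\sigma_Kt\ge u_K(w'')\ge u_k(w'')-(w''_k-t)\,x_k(w''),
\]
which is \eqref{eq:slope}. Next, by \eqref{eq:T}, \eqref{eq:utility} and $d\le d_k$, the initial slope satisfies
\[
y(w')\ge\frac{-2\delta d+(d_k/\delta-d_k)\,x_k(w)}{d_k/\delta}\ge(1-\delta)\,x_k(w)-2\delta^2\ge x_k(w)-3\delta.
\]
Fix $\eta>0$. Lemma~\ref{lem:lift} provides profiles $w''$, with $z:=w''_k$ arbitrarily large, in which $k$ is a lowest bidder of $S$ and $y(w'')\ge x_k(w)-3\delta-\eta$. By the definition of $\sigma_k$,
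\[
\sigma_kz\ge u_k(w'')\ge\sigma_Kt+(z-t)\bigl(x_k(w)-3\delta-\eta\bigr).
\]
Divide by $z$, let $z\to\infty$, and then let $\eta\to0$. This proves \eqref{eq:alloc}.

\medskip
\noindent\textbf{Step 4: Adding up the payments.}
For $k\le K$ we have $w_k\le t+\delta t$. By \eqref{eq:utility}, \eqref{eq:alloc} and $d\le t$,
\[
p_k(w)=w_kx_k(w)-u_k(w)\le t(\sigma_k+3\delta)+\delta t-\sigma_Kt+2\delta d\le t\,(\sigma_k-\sigma_K+6\delta).
\]
Each remaining bidder pays at most her bid, which is at most $\delta t$. Summing over all bidders completes the proof.
\end{proof}

\subsection{Every Fair Auction Is Matched by a Vickrey Lottery}\label{sec:main}
\begin{theorem}\label{thm:dominate}
For every fair auction there is a Vickrey lottery with the following property. For all benchmarks $B$ and all $\rho>0$, if the auction is $\rho$-competitive against $B$, then so is the lottery.
\end{theorem}
\begin{proof}
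Let $q_k:=\sigma_k-\sigma_{k+1}$ for $1\le k<n$. These weights are nonnegative and sum to at most $1$. They satisfy
\[
G_K(q)=\sum_{k=1}^{K-1}k\,(\sigma_k-\sigma_{k+1})=\sum_{k=1}^K(\sigma_k-\sigma_K).
\]
Suppose the auction is $\rho$-competitive against $B$. By \eqref{eq:sandwich}, $\Rev(w)\ge b_Kw_{(K)}/\rho$ for every profile $w$. Lemma~\ref{lem:key} then gives $b_K/\rho\le G_K(q)+6n\delta$ for all $\delta\in(0,1)$. Hence
\begin{equation}\label{eq:G}
G_K(q)\ge b_K/\rho\qquad(2\le K\le n),
\end{equation}
and Observation~\ref{obs:upper} applies.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $B$ be a benchmark. Some universally fair auction is $\rho_B$-competitive against $B$. No fair auction is $\rho$-competitive against $B$ for any $\rho<\rho_B$.
\end{theorem}
\begin{proof}
The first statement is Observation~\ref{obs:upper}. For the second, take a $\rho$-competitive fair auction and the weights $q$ from the proof of Theorem~\ref{thm:dominate}. Write $G_K$ for $G_K(q)$. Summation by parts, with $G_1=0$, gives
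\[
1\ge\sum_{k=1}^{n-1}q_k=\sum_{k=1}^{n-1}\frac{G_{k+1}-G_k}{k}=\frac{G_n}{n-1}+\sum_{K=2}^{n-1}\frac{G_K}{K(K-1)}.
\]
The same expression with $b_K$ in place of $G_K$ equals $\rho_B$. Its coefficients are positive, so \eqref{eq:G} yields $1\ge\rho_B/\rho$.
\end{proof}

\subsection{Standard Benchmarks and Limited Supply}\label{sec:examples}
For $2\le m\le N$, define
\begin{equation}\label{eq:rhoNm}
\rho_{N,m}:=1+\sum_{k=m-1}^{N-1}\frac1k,\qquad\text{so that}\qquad 1+\ln\frac Nm\le\rho_{N,m}\le3+\ln\frac Nm.
\end{equation}

\begin{corollary}\label{cor:examples}
The optimal competitive ratio of fair auctions, and of universally fair auctions, is:
\begin{enumerate}
\item $1+H_{n-1}$ against $\F^{(2)}$;
\item more generally, $\rho_{N,m}$ against $\max_{m\le k\le N}k\,v_{(k)}$, for $2\le m\le N\le n$;
\item $H_{n-1}$ against $\max_{k<n}k\,v_{(k+1)}$, the revenue of the best Vickrey auction in hindsight.
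\end{enumerate}
\end{corollary}
\begin{proof}
In (2), $b_K=0$ for $K<m$, and $b_K=\min\{K,N\}$ otherwise. Thus $\rho_B=\frac m{m-1}+\sum_{k=m}^{N-1}\frac1k=\rho_{N,m}$. Part (1) is the case $m=2$, $N=n$. In (3), $b_K=K-1$.
\end{proof}

The optimal lottery in (2) sells fewer than $N$ copies. So (2) also gives the optimal ratio for a seller whose supply is limited to $N$ copies.

\section{Auctions That May Fail}\label{sec:fail}
\subsection{Motivation and Statement of the Tradeoff}
Goldberg and Hartline \cite{GH03} considered two relaxations. In one, the auction is always envy-free and is truthful with high probability. In the other, the roles are exchanged. The following definition includes both.

\begin{definition}
A deterministic auction is \emph{sound at $v$} if its outcome at $v$ is envy-free and, when the values are $v$, no bidder gains by changing her own bid. A distribution over deterministic auctions is \emph{$\epsilon$-sound} if, for each $v$, it is sound at $v$ with probability at least $1-\epsilon$.
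\end{definition}

\begin{theorem}\label{thm:fail}
Let $2\le m\le n$ and $0<\epsilon\le1$. Define $\lambda>0$ by $\lambda e^\lambda=1/(\epsilon m)$, and let
\[
L:=\min\{\ln(n/m),\,\lambda\}.
\]
Every $\epsilon$-sound auction has competitive ratio at least $L-10$ against $\F^{(m)}$. Ratio $L+86$ is achieved by an $\epsilon$-sound auction that is always envy-free, and also by one that is always truthful.
\end{theorem}

For example, if $m=2$, $\epsilon$ is small and $n\ge1/\epsilon$, then the optimal ratio is $\ln(1/\epsilon)-\ln\ln(1/\epsilon)\pm O(1)$. We have not tried to optimize the additive constants. Section~\ref{sec:fail-lower} proves the lower bound, and Section~\ref{sec:fail-upper} constructs the auctions.

\subsection{A Random Chain of Profiles Gives the Lower Bound}\label{sec:fail-lower}
The idea of fixing a price by raising the bids of winners goes back to \cite{GH03}. We need it in a form that assumes soundness at only two profiles.

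\begin{lemma}\label{lem:persist}
Let a deterministic auction be sound at $v$ and at $v'=(z,v_{-i})$, where $z>v_i$. If $i$ wins at price $P$ on $v$, then she wins at price $P$ on $v'$.
\end{lemma}
\begin{proof}
With value $z$, she could obtain utility $z-P>0$ by bidding $v_i$. So she wins on $v'$, at some price $P'\le P$. With value $v_i$, she could obtain $v_i-P'$ by bidding $z$. So $P'\ge P$.
\end{proof}

We apply this lemma to many bidders by changing one coordinate at a time. Dasgupta, Lang, Rhodes and Thaler \cite{DLRT} use the same device for sampling thresholds, where the analogous one-coordinate property is called 1-Goodness.

\begin{lemma}\label{lem:chain}
If an $\epsilon$-sound auction is $\rho$-competitive against $\F^{(m)}$, then $\rho\ge\rho_{N,m}/(1+10\epsilon N)$ for every integer $N$ with $m\le N\le n$.
\end{lemma}
\begin{proof}
\textbf{The chain.}
Let $K_0:=N$, and let $K_{s+1}$ be uniform on $\{1,\dots,K_s\}$, independently of the auction's coins. Let $\tau$ be the first $s$ with $K_s<m$.

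For $K<N$, the first state of the chain that lies in $\{1,\dots,K\}$ is uniform on that set. So $K$ is visited with probability $1/K$. Once a state $K\ge2$ is reached, the chain spends an expected $K/(K-1)$ steps there. Therefore
\begin{equation}\label{eq:chain}
\E[\tau]=\frac N{N-1}+\sum_{K=m}^{N-1}\frac1{K-1}=\rho_{N,m},\qquad
\E\Bigl[\sum_{s<\tau}K_s\Bigr]=\frac{N^2}{N-1}+\sum_{K=m}^{N-1}\frac K{K-1}\le4N.
\end{equation}

\noindent\textbf{The profiles.}
Fix $\eta\in(0,1/2)$ and let $M:=1/\eta$. In $v^0$, bidder $i\le N$ bids $1+\eta/i$, and the other bidders bid $0$. To pass from $v^s$ to $v^{s+1}$, multiply the bids of $K_{s+1},K_{s+1}-1,\dots,1$ by $M$, one at a time and in this order. The profiles that occur, including both ends, form \emph{passage $s$}. There are at most $2K_s$ of them. In $v^s$, each bidder $i\le K_s$ bids $(1+\eta/i)M^s$, and all other bids are at most $2\eta M^s$.

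If the auction is sound at $v^s$ and sells at a price above $2\eta M^s$, let $W_s$ be the number of winners. In that case the winners are $1,\dots,W_s$, and $W_s\le K_s$. Otherwise let $W_s:=0$. In all cases the revenue collected on $v^s$ is at most
\[
M^s\bigl((1+\eta)W_s+2\eta n+2K_s\cdot\mathbf 1[\text{the auction is not sound at }v^s]\bigr).
\]
For $s<\tau$ we have $\F^{(m)}(v^s)\ge K_sM^s$. Hence, on the event $s<\tau$,
\[
\E\bigl[W_s/K_s\mid K_0,\dots,K_s\bigr]\ge\gamma:=\frac{1/\rho-2\epsilon-2\eta n}{1+\eta}.
\]

\noindent\textbf{Counting locked stages.}
Call a stage $s<\tau$ \emph{locked} if $K_{s+1}\le W_s$. Given the coins and $K_0,\dots,K_s$, this has probability $W_s/K_s$. By \eqref{eq:chain}, the expected number of locked stages is at least $\gamma\rho_{N,m}$.

Now suppose that $s$ is locked, with price $P\le2M^s$. Let $s'>s$, and suppose that the auction is sound throughout passages $s,\dots,s'-1$. The first bidder to be raised is $K_{s+1}$, who wins on $v^s$. Every bidder raised after her has, just before that raise, a bid strictly above $P$. Such a bidder wins in any envy-free outcome with price $P$. By induction, Lemma~\ref{lem:persist} shows that the price is $P$ on every profile of these passages. Since $P\le2\eta M^{s'}$, we get $W_{s'}=0$, and $s'$ is not locked.

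Thus between any two consecutive locked stages, some passage contains a profile at which the auction is not sound. By \eqref{eq:chain}, the expected number of such passages with $s<\tau$ is at most $8\epsilon N$. Hence $\gamma\rho_{N,m}\le1+8\epsilon N$. Letting $\eta\to0$ and using $\rho_{N,m}\le N$ gives $\rho_{N,m}/\rho\le1+10\epsilon N$.
\end{proof}

The proof is also valid for $\epsilon=0$. With $N=n$, it gives a second proof of the exact bound $\rho_{n,m}$ in the special case of universally fair auctions.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fail}]
Take $N:=\lfloor me^L\rfloor$, so that $m\le N\le n$. Since $N\ge me^L/2$, \eqref{eq:rhoNm} gives $\rho_{N,m}\ge L$. Also $\epsilon N\le\epsilon me^\lambda=1/\lambda$. By Lemma~\ref{lem:chain},
\[
\rho\ge\frac L{1+10/\lambda}\ge L-\frac{10L}\lambda\ge L-10.\qedhere
\]
\end{proof}

\subsection{A Lottery Combined with a Consensus Price Matches the Bound}\label{sec:fail-upper}
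We use a Vickrey lottery to compete with sales of up to $N$ copies, and a consensus price to compete with larger sales. The consensus price must be stable on \emph{every} profile, including profiles with only a few high bids. The next lemma provides such a price. Its proof uses the randomized rounding technique of \cite{consensus} and is deferred to Appendix~\ref{app:stable}.

\begin{lemma}\label{lem:stable}
For every integer $N$ with $32\le N\le n$, there is a random function $P$ from profiles to $(0,\infty]$ such that the following hold for each profile $v$.
\begin{enumerate}
\item[(a)] With probability at least $1-560/N$, we have $P(v')=P(v)$ for all $v'$ that differ from $v$ in one bid.
\item[(b)] If $\F^{(N)}(v)>4Nv_{(N)}$, then selling at price $P(v)$ to all bids at or above it always yields revenue at least $\F^{(N)}(v)/32$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fail}]
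Let $N:=\lceil36000\,me^\lambda\rceil$, so that $\lambda\le\ln(N/m)\le\lambda+11$. If $N\ge n$, use the optimal Vickrey lottery. Its ratio is $\rho_{n,m}\le\ln(n/m)+3\le L+14$.

Suppose that $N<n$, so that $L=\lambda$. There are two versions of the \emph{consensus auction}. The first offers the price $P(v)$ to everyone, and is always envy-free. The second offers bidder $i$ the price $P(0,v_{-i})$, and is always truthful. In both, a bidder buys if her bid is at least the price offered. On the event in Lemma~\ref{lem:stable}(a), the two versions have the same outcome at $v$, and both are sound at $v$. This event has probability at least $1/2$. So either version has expected revenue at least $\F^{(N)}(v)/64$ whenever $\F^{(N)}(v)>4Nv_{(N)}$.

Let $R:=\rho_{N,m}+72$. By \eqref{eq:rhoNm}, $\lambda\le R\le\lambda+86$. Our auction runs
\begin{itemize}
\item the optimal lottery of Corollary~\ref{cor:examples}(2), with probability $\rho_{N,m}/R$;
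\item the $(N-1)$-Vickrey auction, with probability $8/R$;
\item the desired version of the consensus auction, with probability $64/R$.
\end{itemize}
The first part contributes at least $\max_{m\le k\le N}k\,v_{(k)}/R$ to the expected revenue. The second contributes $8(N-1)v_{(N)}/R\ge4Nv_{(N)}/R$, so the second and third together contribute at least $\F^{(N)}(v)/R$. The auction is therefore $R$-competitive against $\F^{(m)}$. Only the third part can be unsound, so the failure probability at any profile is at most
\[
\frac{64}R\cdot\frac{560}N\le\frac1{\lambda me^\lambda}=\epsilon.\qedhere
\]
\end{proof}

\section{Detailed Overview of Prior Work}\label{sec:prior}
\subsection{Competitive Auctions}
\noindent\textbf{Without Envy-Freeness.}
The worst-case study of digital goods auctions began with Goldberg, Hartline and Wright \cite{GHW}; see \cite{GHKSW} for the framework and the benchmark $\F^{(2)}$. Chen, Gravin and Lu \cite{CGL} characterized the ratios that truthful auctions can attain against monotone benchmarks. Besides settling $\F^{(2)}$, they showed that the optimal ratio against the best Vickrey auction in hindsight is $(n/(n-1))^{n-1}-1$, which tends to $e-1$. Parts (1) and (3) of Corollary~\ref{cor:examples} are the envy-free counterparts of these two results.

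\medskip
\noindent\textbf{With Envy-Freeness.}
The closest work is that of Goldberg and Hartline \cite{GH03}. The problem, the use of Vickrey auctions with random supply, and the two relaxations studied in Section~\ref{sec:fail} are theirs. The notion of truthfulness with high probability is due to Archer et al.\ \cite{APTT}. Consensus estimates were introduced in \cite{consensus}, and have been applied to the number of bids above each price level in \cite{collusion,HH}. The price in Appendix~\ref{app:stable} is a variant of those constructions.

\subsection{Other Related Work}
Mehta and Vazirani \cite{MV} showed that a digital goods auction that is truthful in expectation can be replaced by a distribution over deterministic truthful auctions with the same revenue. This does not reduce Theorem~\ref{thm:exact} to the universal case, because those deterministic auctions need not be envy-free.

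Condition \eqref{eq:E} is the notion of envy-freeness used by Devanur, Hartline and Yan \cite{DHY}. They take the best envy-free revenue as a benchmark for truthful mechanisms, and do not require the mechanisms themselves to be envy-free. Cohen et al.\ \cite{CFFKO} characterize the allocation rules that admit payments that are simultaneously truthful and envy-free. Babaioff, Blumrosen and Roth \cite{BBR} use random supply, and prove an $\Omega(\log n/\log\log n)$ bound under a form of envy-freeness, for the different problem of maximizing welfare when goods arrive online.

\appendix
\section{Proof of Lemma~\ref{lem:stable}}\label{app:stable}
\subsection{Definition of the Price}
For each integer $j$, let
\[
n_j:=|\{i:2^j\le v_i<2^{j+1}\}|,\qquad N_j:=|\{i:v_i\ge2^j\}|,\qquad D_j:=N+N_j,\qquad r_j:=n_j/D_j.
\]
Draw $\theta$ uniformly from $[1/8,1/4]$ and $\phi$ uniformly from $[0,1)$. Call level $j$ \emph{eligible} if $r_j\ge\theta$, and define its \emph{score} to be $j+\lfloor\log_2D_j+\phi\rfloor$. Only finitely many levels are eligible. Let $P(v):=2^j$, where $j$ is an eligible level of highest score, with ties going to the larger level. If no level is eligible, let $P(v):=\infty$.

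\subsection{The Price Is Stable}
Change one bid, and mark the new quantities with primes. Each $n_j$ and each $D_j$ changes by at most $1$. Since $r'_j\le1$,
\[
|r'_j-r_j|=\Bigl|\frac{n'_j-n_j}{D_j}+r'_j\,\frac{D_j-D'_j}{D_j}\Bigr|\le\frac2{D_j}\le\frac1{16}.
\]
So a level with $r_j<1/16$ is ineligible both before and after the change. It suffices to consider the set $J:=\{j:r_j\ge1/16\}$, which depends only on $v$.

For $j\in J$ we have $D_{j+1}=D_j-n_j\le\frac{15}{16}D_j$. The sequence $D_j$ is nonincreasing and is at least $N$. Hence
\[
\sum_{j\in J}\frac1{D_j}\le\frac1N\sum_{h\ge0}\Bigl(\frac{15}{16}\Bigr)^h=\frac{16}N.
\]
A change of one bid can affect the eligibility of $j$ only if $|\theta-r_j|\le2/D_j$. This has probability at most $32/D_j$. It can affect the score of $j$ only if $\lfloor\log_2(D_j-1)+\phi\rfloor\ne\lfloor\log_2(D_j+1)+\phi\rfloor$. Since $D_j\ge32$, this has probability at most
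\[
\log_2\frac{D_j+1}{D_j-1}\le\frac2{(D_j-1)\ln2}\le\frac3{D_j}.
\]
Neither event depends on which bid is changed, or how. A union bound over $J$ gives total probability at most $35\cdot16/N=560/N$. This proves (a).

\subsection{The Price Earns a Constant Fraction of $\F^{(N)}$}
Assume that $\F^{(N)}(v)>4Nv_{(N)}$. Then $v_{(N)}>0$, so there is a level $j$ that maximizes $2^jN_j$ subject to $N_j\ge N$. Rounding the optimal price of $\F^{(N)}$ down to a power of two shows that
\[
\F^{(N)}(v)\le2\cdot2^jN_j.
\]
Since $N_j\ge N$, we have $2^j\le v_{(N)}$. Our assumption therefore forces $N_j>2N$.

It follows that $N_{j+1}\le N_j/2$. This is immediate if $N_{j+1}<N$, and otherwise it holds by the choice of $j$. Thus $n_j\ge N_j/2\ge D_j/3$, and $j$ is eligible for every $\theta$.

Let $j'$ be the level that defines $P(v)$. Its score is at least that of $j$, so $2^{j'}D_{j'}\ge2^jD_j/2$. It is eligible, so $n_{j'}\ge D_{j'}/8$. The revenue at price $2^{j'}$ is therefore at least
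\[
2^{j'}n_{j'}\ge\frac{2^jD_j}{16}\ge\frac{\F^{(N)}(v)}{32}.
\]
This proves (b). \qed

\end{document}
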